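# Finding another colorful simplex is PPAD-complete: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meunier and Sarrabezolles proved that the following problem is PPAD-complete: given $d+1$ pairs of points in $\mathbb Q^d$ and a colorful simplex containing the origin, find another one. We give a short proof by linear algebra. Membership is proved from the definition of PPAD. The vertices of the End-of-Line graph are the colorful simplices themselves, and one determinant orients each arc. Degenerate inputs are covered without perturbing the instance.

## 1. The theorem

Let $d\ge1$, and let $p_i^0,p_i^1\in\mathbb Q^d$ be the two points of *color* $i$, for $i=0,\dots,d$. A *choice* is a string $s\in\{0,1\}^{d+1}$. It selects the columns of the $d\times(d+1)$ matrix
$$P_s=\big[\,p_0^{s_0}\ \ p_1^{s_1}\ \cdots\ p_d^{s_d}\,\big].$$
Call $s$ *good* if the origin lies in the convex hull of these columns, that is, if $P_sr=0$ for some nonzero $r\ge0$. Good choices are the "positively dependent colorful sets" of [MS]. As there, coinciding points are counted with repetition. We assume no general position.

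> **Finding Another Colorful Simplex.** Given the points and a good choice, find a different good choice.

By renaming points, we take the given choice to be $o=00\cdots0$.

**Theorem** (Meunier–Sarrabezolles [MS, Propositions 1 and 2]). *Finding Another Colorful Simplex is in PPAD, and computing an exact Nash equilibrium of a bimatrix game reduces to it in polynomial time. Hence it is PPAD-complete.*

PPAD [P] is the class of total NP search problems that reduce in polynomial time to **End-of-Line**. An instance of End-of-Line is a directed graph on $\{0,1\}^k$, given by successor and predecessor circuits. All indegrees and outdegrees are at most one, and $00\cdots0$ has an outgoing arc but no incoming arc. The task is to find another vertex of total degree one.

### Previous proofs

The existence of a second good choice follows from the Octahedron lemma [BM, DHST]. Meunier and Deza [MD] placed the search problem in the undirected class PPA. They passed to general position and used a graph with three types of nodes.

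The proof of membership in PPAD in [MS] has three stages:

1. Perturb a linear system to make it nondegenerate, by a cited method.
2. Use polytope polarity to show that the complements of its feasible bases triangulate a sphere.
3. Apply a cited oriented path-following proof of Sperner's lemma to this sphere.

A second proof, suggested by a referee [MS, Remark 1], forms the polytope of convex dependences and invokes the polyhedral Sperner results of Király and Pap [KP].

Other general tools also apply. These include the oriented pivoting systems of Végh and von Stengel and their correspondence between labeled polytopes and games [VS], as well as the characterization of PPAD by piecewise-linear fixed points (see [FHHH]). Each of these routes leaves the construction and orientation of the paths to another theorem.

### What is new

The contribution is the direct reduction to End-of-Line in Section 2, which replaces all three stages above, including the results they cite.

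Fix one generic vector $q$ and consider, for each choice $s$, the nonnegative solutions of $P_sx=q$. They form a segment, a ray, or the empty set. These pieces join end to end, and the direction of any ray is an exact certificate that its choice is good. The vector $q$ need not be small, so there is no limit to take and no perturbation to undo. No triangulation, polarity, Sperner lemma or fixed-point theorem is needed. We use only Carathéodory's theorem and polynomial-time linear algebra and linear programming.

The ingredients are classical. Counting crossings with a generic ray is a standard argument for colorful simplices [BM, MD]. Orienting piecewise-linear paths by determinants goes back to Shapley [S] and to Eaves and Scarf [ES].

The hardness proof in Section 3 uses the same Lemke–Howson equations [LH] as [MS]. It is streamlined by one extra pair of points, which removes the detour through a conic problem. As in [MS], the theorem's final "hence" uses the result of Chen, Deng and Teng [CDT] that finding an exact Nash equilibrium of a rational bimatrix game is PPAD-hard.

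## 2. Membership in PPAD

### Step 1. A trivial case

Suppose that $d$ of the columns of $P_o$ already contain the origin in their convex hull. Switching the remaining color then gives another good choice. This case is detected by linear programming, so assume that it does not occur.

Then $P_or=0$ for some $r$ with all entries positive. Moreover, the columns span $\mathbb R^d$: otherwise Carathéodory's theorem, applied in their span, would put us in the trivial case. So $P_ox=q$ has a solution for every $q$, and adding a large multiple of $r$ makes it nonnegative. Thus
$$\text{every } q\in\mathbb R^d \text{ equals } P_ox \text{ for some } x\ge0. \tag{1}$$

### Step 2. A generic vector

Clear denominators, so that all input coordinates are integers of absolute value at most $H$. Put
$$K=d!\,H^d+1,\qquad q=(1,K,\dots,K^{d-1})^{\mathsf T}.$$
This vector has polynomial bit length, and
$$q \text{ is not in the linear span of fewer than } d \text{ input points.} \tag{2}$$

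Indeed, the input points span $\mathbb R^d$, so any such span lies in a hyperplane spanned by $d-1$ input points. This hyperplane has a nonzero integer normal $h$ whose entries are $(d-1)\times(d-1)$ minors up to sign, and hence less than $K$ in absolute value. If $h_j$ is its first nonzero entry, then $h\cdot q\equiv h_jK^{j-1}\not\equiv0\pmod{K^j}$. So $q$ is not in the hyperplane.

### Step 3. Directed segments

For a choice $s$, define the set $L_s$ and the vector $v(s)$ by
$$L_s=\{x\in\mathbb R^{d+1}: P_sx=q,\ x\ge0\},\qquad v_i(s)=(-1)^{\,i+s_0+\dots+s_d}\,\det P_s^{(i)},$$
where $P_s^{(i)}$ is $P_s$ with column $i$ deleted. Expanding a determinant with a repeated row gives $P_s\,v(s)=0$.

Suppose that $L_s$ is nonempty. By (2), $P_s$ has rank $d$, so $v(s)$ is nonzero and spans its kernel. Thus $L_s$ is the intersection of a line with the nonnegative orthant. We traverse it in the direction $v(s)$.

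A point of $L_s$ with all coordinates positive is not an endpoint. Now let $x\in L_s$ have $x_i=0$. By (2), all its other coordinates are positive, and the columns of $P_s^{(i)}$ are independent, so $v_i(s)\ne0$. For small $\varepsilon\neq0$, therefore, $x+\varepsilon v(s)$ lies in $L_s$ exactly when $\varepsilon v_i(s)>0$. Hence
$$x \text{ is the first point of } L_s \text{ if } v_i(s)>0, \text{ and the last point if } v_i(s)<0, \tag{3}$$
and it is never both.

The orthant contains no whole line. So a nonempty $L_s$ is a segment with two distinct endpoints or a ray with one, and each endpoint has exactly one zero coordinate.

### Step 4. The graph

Let $x$ be an endpoint of $L_s$, with $x_i=0$, and let $t$ be $s$ with bit $i$ flipped. Since $P_t^{(i)}=P_s^{(i)}$, we have
$$x\in L_t\qquad\text{and}\qquad v_i(t)=-v_i(s).$$
By (3), **$x$ is the last point of one of $L_s,L_t$ and the first point of the other.** Draw an arc from the choice where $x$ is last to the choice where it is first.

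This defines a directed graph on $\{0,1\}^{d+1}$. A vertex $s$ has one outgoing arc if $L_s$ has a last point, one incoming arc if $L_s$ has a first point, and no other arcs. Therefore
$$s \text{ has total degree one}\iff L_s \text{ is a ray}\iff L_s\ne\varnothing \text{ and } s \text{ is good}. \tag{4}$$
For the second equivalence, the direction in which a ray $L_s$ is unbounded is a nonzero $r\ge0$ with $P_sr=0$. Conversely, any such $r$ makes a nonempty $L_s$ unbounded.

By (1) and (4), the given choice $o$ has total degree one. Reverse all arcs if necessary, so that its arc is outgoing.

The arcs at any vertex $s$ can be computed in polynomial time. For each $i$ with $\det P_s^{(i)}\neq0$, test whether $(P_s^{(i)})^{-1}q\ge0$. If so, there is an arc flipping bit $i$, and the sign of $v_i(s)$ gives its direction.

We have built an instance of End-of-Line. By (4), each of its solutions is a good choice different from $o$. Since goodness can be checked by linear programming, the problem is in PPAD. ∎

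## 3. Reduction from bimatrix games

Let $A,B\in\mathbb Q^{m\times n}$ be the payoff matrices of the row and column players. Adding a constant to all payoffs does not change the equilibria, so assume that all entries are positive. Put $d=m+n$ and
$$C=\begin{pmatrix}0&A\\B^{\mathsf T}&0\end{pmatrix}.$$
Write $\mathbf 1$ for the all-ones vector and $e_i$ for the unit vectors. Take the pairs
$$(p_0^0,p_0^1)=(-\mathbf 1,\ \mathbf 1),\qquad (p_i^0,p_i^1)=(e_i,\ Ce_i)\quad(i=1,\dots,d).$$
The choice $o$ is good, because $-\mathbf 1+e_1+\dots+e_d=0$.

Let $s\ne o$ be any good choice, and compute a nonzero $r\ge0$ with $P_sr=0$ by linear programming. Every input point except $-\mathbf 1$ has positive coordinate sum. Hence $s_0=0$ and $r_0>0$, and we scale so that $r_0=1$.

For $i\ge1$, set $(w_i,z_i)=(r_i,0)$ if $s_i=0$, and $(w_i,z_i)=(0,r_i)$ if $s_i=1$. Then
$$w+Cz=\mathbf 1,\qquad w,z\ge0,\qquad w_iz_i=0\ \text{ for all } i.$$
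Since $s\ne o$, some $w_i$ is zero, and so $z\ne0$. Writing $z=(x,y)\in\mathbb Q^m\times\mathbb Q^n$, we obtain
$$\begin{aligned}Ay&\le\mathbf 1, &&\text{with equality in row } i \text{ whenever } x_i>0,\\ B^{\mathsf T}x&\le\mathbf 1, &&\text{with equality in row } j \text{ whenever } y_j>0.\end{aligned}$$
The equalities show that $x\neq0$ if and only if $y\ne0$, so both are nonzero. Normalize each to have sum one. Each player then puts positive probability only on best responses to the other, so this pair is a Nash equilibrium.

The construction and the decoding both take polynomial time. Together with Section 2 and [CDT], this proves the theorem. ∎

## 4. Two by-products

Neither of the following is needed for the theorem.

**The conic version.** In the conic problem of [MS], we are given $k$ pairs in $\mathbb Q^k$, with the origin outside the convex hull of all $2k$ points. We are also given a vector $p$ and a choice whose cone contains $p$, and must find another such choice.

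Add the pair $(-p,u)$, where $u$ is a copy of any input point. Every nontrivial nonnegative dependence must use $-p$. So the good choices are exactly those that select $-p$ together with points whose cone contains $p$, and Section 2 gives membership in PPAD. Section 3, with color $0$ omitted and $p=\mathbf 1$, gives hardness.

**The Octahedron lemma.** In general position, no $d$ input points contain the origin in their convex hull. Step 1 then applies to every good choice $s$, so $L_s\neq\varnothing$. By (4), the good choices are exactly the ends of the paths in our graph. Their number is therefore even.
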